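\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\newtheorem*{claimN}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
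\newcommand\Lcb{\Lambda_{\mathrm{cb}}}
\DeclareMathOperator{\id}{id}

\title{Quantum lattice permanence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\bH\le\bG$ be a closed quantum subgroup of finite covolume in a locally compact quantum group. We prove that $\bG$ has property (T) if and only if $\bH$ does, that the same holds for the approximation property, and that the two have equal Cowling--Haagerup constants. This extends the lattice theorems of Kazhdan, Haagerup--Kraus and Haagerup to all locally compact quantum groups, and supplies the converse to a theorem of Brannan, Chirvasitu and Viselter. The proofs apply to pairs of commuting actions on a von Neumann algebra.

  For subgroups that are only cobounded (a weak form of cocompactness), the modular element is the sole obstruction: a cobounded subgroup of a property-(T) quantum group has property (T) exactly when it admits no non-trivial morphism to $(\bR,+)$.
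\end{abstract}

\section*{Introduction}

Property (T) was introduced in order to be inherited. Kazhdan \cite{kaz} verified it for simple Lie groups of higher rank, passed it down to their lattices, and deduced that those lattices are finitely generated. Two approximation properties were later found to move just as freely between a group and its lattices. The classical picture (\cite[Theorem 1.7.1]{bdv}, \cite{haag-cb}, \cite{hk}) is this:

\begin{claimN}
  A second countable locally compact group and a lattice in it agree as to property (T), the approximation property (AP), and the value of the Cowling--Haagerup constant $\Lcb$.
\end{claimN}

Each term makes sense for the locally compact quantum groups (LCQGs) of \cite{kvcast,kvwast}; the definitions are recalled in Section \ref{se:prel}. What is known about the quantum statement is as follows.
\begin{itemize}
\item Brannan, Chirvasitu and Viselter \cite{bcv} introduced lattices and finite-covolume subgroups of LCQGs, and proved that property (T) {\it lifts} from such a subgroup to the ambient quantum group.
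\item The AP {\it descends} to closed quantum subgroups \cite{dkv-ap}.
\item For a unimodular discrete quantum group inside its Drinfeld double, the remaining implications follow from work on central properties: \cite{ar} for property (T), and \cite{dkv-av} for the other two.
\end{itemize}
The general case of those remaining implications (descent of property (T), lifting of weak amenability and of the AP) has to my knowledge been open. They are the halves of the classical theorems that settle questions about lattices. We prove all three, with no regularity, separability or Kac-type assumptions (Theorem \ref{th:main}):

\begin{theoremN}
  Let $\bH\le\bG$ be a closed quantum subgroup of finite covolume. Then $\bG$ has property (T), respectively the AP, if and only if $\bH$ does, and $\Lcb(\bG)=\Lcb(\bH)$.
\end{theoremN}

In particular, lattices in property-(T) LCQGs are finitely generated. The theorem is a special case of one about commuting actions (Theorem \ref{th:transfer}):

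\begin{theoremN}
  Let $\bG$ and $\bH$ act on a von Neumann algebra $N$, on the left and right respectively, by commuting actions. Suppose that $\bH$ acts integrably and that its fixed-point algebra has a faithful normal $\bG$-invariant state.
  \begin{itemize}
  \item If the fixed-point algebra of $\bG$ has a normal $\bH$-invariant state, then property (T) passes from $\bG$ to $\bH$.
  \item If $\bG$ acts integrably, then $\Lcb(\bG)\le\Lcb(\bH)$ and the AP passes from $\bH$ to $\bG$.
  \end{itemize}
\end{theoremN}

Section \ref{se:mod} draws on Chirvasitu's study of relative modular functions \cite{chi}. There, integration along the cosets of $\bH$ is an operator-valued weight, the discrepancy between two such integrations is a strictly positive group-like element, and such elements are morphisms to $\bR$, which property (T) forbids. Such an operator-valued weight also appears in Section \ref{se:main}, where it supplies a substitute for a fundamental domain. The group-like elements then decide when the covolume is finite, and yield a converse to the last theorem of \cite{chi} for subgroups that are {\it cobounded} in the sense of Definition \ref{def:cobdd} (see Theorem \ref{th:cobdd}):

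\begin{theoremN}
  A cobounded closed quantum subgroup $\bH\le\bG$ has property (T) if and only if $\bG$ has property (T) and every morphism $\bH\to(\bR,+)$ is trivial.
\end{theoremN}

Several other ingredients have precedents. The induced representation used below is that of Kustermans \cite{kus-ind}, in a case where it can be built by hand. Continuity of induction from closed quantum subgroups, in the form given to induction by Vaes \cite{vs-imp}, is proved in \cite{kkss}. Lemma \ref{le:approx} is a concrete variant, valid for any integrable action, whose output is bounded in operator norm. The transfer of multipliers is modeled on \cite{haag-cb,hk}. For countable groups, versions of the second theorem are known for measure equivalence \cite{fur,oz} and for von Neumann equivalence \cite{ipr,ish}. The Haagerup property is not treated here.

\section{Preliminaries}\label{se:prel}

We write $\omega_{\xi,\eta}=\langle\xi\mid\cdot\ \eta\rangle$, with inner products linear on the right. Tensor products of von Neumann algebras are spatial, and $\widehat N_+$ is the extended positive part of $N$ \cite{haag1}.

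For a von Neumann algebra $N\subseteq B(\cK)$ and a Hilbert space $\cE$, the symbol $N\otimes\cE$ denotes the $\sigma$-weakly closed space of {\it columns} $N\otimes B(\bC,\cE)$. Its elements are operators $\cK\to\cK\otimes\cE$, and $v^*w\in N$ for any two of them. Normal maps on $N$ are applied to columns entrywise, without change of notation. A bounded net of columns $x_i$ is {\it null} if $x_i^*x_i\to0$ $\sigma$-weakly, or equivalently if $x_i\to 0$ strongly. Normal $*$-homomorphisms preserve null nets.

An LCQG $\bG$ comes with a comultiplication $\Delta$ on $L^\infty(\bG)$, left and right Haar weights $\varphi$ and $\psi$ with GNS maps $\Lambda$ and $\Lambda_\psi$, a unitary antipode $R$, a modular element $\delta$, and a dual $\widehat\bG$ with comultiplication $\widehat\Delta$. Subscripts are added when needed, and $L^1(\bG):=L^\infty(\bG)_*$. The following facts are all in \cite{kvcast,kvwast}.
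\begin{itemize}
\item The multiplicative unitary $W\in L^\infty(\bG)\otimes L^\infty(\widehat\bG)$ satisfies
  \begin{equation}\label{eq:w}
    \Delta(x)=W^*(1\otimes x)W,\qquad(\id\otimes\widehat\Delta)W=W_{13}W_{12},
  \end{equation}
  \begin{equation}\label{eq:wlambda}
    (\omega\otimes\id)(W^*)\Lambda(x)=\Lambda((\omega\otimes\id)\Delta(x)).
  \end{equation}
  The slices $(\omega\otimes\id)(W^*)$ are $\sigma$-weakly dense in $L^\infty(\widehat\bG)$.
\item Both $L^\infty(\bG)$ and $L^\infty(\widehat\bG)$ are in standard form on $L^2(\bG)$, with modular conjugations $J$ and $\widehat J$, and
  \begin{equation}\label{eq:j}
    (\widehat J\otimes J)W(\widehat J\otimes J)=W^*,\qquad R(x)=\widehat Jx^*\widehat J,\qquad\Delta R=\mathrm{flip}\circ(R\otimes R)\Delta.
  \end{equation}
\item The unitary $V$ defined by $(\id\otimes\omega)(V)\Lambda_\psi(x)=\Lambda_\psi((\id\otimes\omega)\Delta(x))$ is such that $V_{21}$ is conjugate to $W$ by a unitary on the second leg.
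\item Only scalars satisfy $\Delta(x)=1\otimes x$ or $\Delta(x)=x\otimes1$. Left-invariant n.s.f.\ (normal, semifinite, faithful) weights are unique up to scaling.
\end{itemize}

A {\it representation} of $\bG$ on $\cE$ is a unitary $U\in L^\infty(\bG)\otimes B(\cE)$ with $(\Delta\otimes\id)U=U_{13}U_{23}$; an example is $W$. A net of unit vectors $\xi_i\in\cE$ is {\it almost invariant} if
\[
  \|U(\eta\otimes\xi_i)-\eta\otimes\xi_i\|\to0\quad\text{for all }\eta\in L^2(\bG),
\]
and $\xi$ is {\it invariant} if $U(\eta\otimes\xi)=\eta\otimes\xi$ for all $\eta$. For $\omega\in L^1(\widehat\bG)$ set
\[
  \Theta_\omega:=(\omega\otimes\id)\widehat\Delta:L^\infty(\widehat\bG)\to L^\infty(\widehat\bG).
\]

\begin{definition}
  Let $\bG$ be an LCQG.
  \begin{enumerate}[(1)]
  \item $\bG$ has {\it property (T)} \cite{cn,dsv} if each representation with an almost invariant net has a non-zero invariant vector.
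  \item $\Lcb(\bG)\in[1,\infty]$ is the infimum of those $C$ for which there is a net $\omega_i\in L^1(\widehat\bG)$ with $\|\Theta_{\omega_i}\|_{\mathrm{cb}}\le C$ and $\|\mu\circ\Theta_{\omega_i}-\mu\|\to0$ for all $\mu\in L^1(\widehat\bG)$. {\it Weak amenability} means that $\Lcb(\bG)<\infty$.
  \item $\bG$ has the {\it AP} if there is a net $\omega_i\in L^1(\widehat\bG)$ such that $\id\otimes\Theta_{\omega_i}\to\id$ pointwise $\sigma$-weakly on $B(\cK)\otimes L^\infty(\widehat\bG)$ for every Hilbert space $\cK$.
  \end{enumerate}
\end{definition}

See \cite{dkv-ap} for the last two notions and their equivalent forms. In (3) it is enough to consider $\cK=\ell^2$, because a normal functional sees only a separable subspace of $\cK$.

Two standard observations will be needed in a specific form, so we include proofs. The first is a version of Fell absorption.

\begin{lemma}\label{le:fell}
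  For a representation $U$ of $\bG$ on $\cE$, the unitary $\check U:=(J\widehat J\otimes1)U^*(\widehat JJ\otimes1)$ satisfies
  \[
    \check U_{23}W_{12}\check U_{23}^*=U_{13}W_{12}.
  \]
\end{lemma}
\begin{proof}
  Fix an antiunitary involution $C$ on $\cE$. The unitary $U^c:=(\widehat J\otimes C)U^*(\widehat J\otimes C)$ is the image of $U$ under $R\otimes(\text{transposition})$, so it is a representation by \eqref{eq:j}. By \eqref{eq:w} this means that $U^c_{23}W_{12}U^{c*}_{23}=W_{12}U^c_{13}$. Conjugating by $\widehat J\otimes J\otimes C$ gives $\check U_{23}W_{12}^*\check U_{23}^*=W_{12}^*U_{13}^*$. Now take adjoints.
\end{proof}

\begin{lemma}\label{le:proj}
  If a projection $q\in L^\infty(\bG)\otimes B(\cE)$ satisfies $(\Delta\otimes\id)q\le q_{23}$, then equality holds.
\end{lemma}
\begin{proof}
  By \eqref{eq:w}, the hypothesis says that $W_{12}^*$ preserves the range of $q_{23}$. The range of $q$ is therefore preserved by all $(\omega\otimes\id)(W^*)\otimes1$, and hence by the von Neumann algebra $L^\infty(\widehat\bG)\otimes1$. So $q$ commutes with that algebra, and $q_{23}$ commutes with $W_{12}$.
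\end{proof}

\subsection{Actions and subgroups}

A right action of $\bH$ on $N$ is a normal unital embedding $\alpha:N\to N\otimes L^\infty(\bH)$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta_\bH)\alpha$. Its fixed-point algebra is $N^\alpha:=\{x\mid\alpha(x)=x\otimes1\}$. The formula
\[
  \cT:=(\id\otimes\varphi_\bH)\alpha
\]
defines a normal faithful operator-valued weight from $N$ to $N^\alpha$ \cite{vs-unit}, and $\alpha$ is {\it integrable} if $\cT$ is semifinite. A normal state $\theta$ is {\it invariant} if $(\theta\otimes\id)\alpha=\theta(\cdot)1$. The definitions for a left action $\beta:N\to L^\infty(\bG)\otimes N$ are symmetric, with $(\psi_\bG\otimes\id)\beta$ in place of $\cT$. The two actions {\it commute} if
\[
  (\beta\otimes\id)\alpha=(\id\otimes\alpha)\beta,
\]
in which case each restricts to the fixed-point algebra of the other.

Closed quantum subgroups $\iota:\bH\le\bG$ are taken in the sense of Vaes \cite{vs-imp}. Such a subgroup has a right action $\iota_r$ and a left action $\iota_l$ on $L^\infty(\bG)$. These commute with $\Delta_\bG$, regarded as a left and as a right action respectively, and their fixed-point algebras are denoted by $L^\infty(\bG/\bH)$ and $L^\infty(\bH\backslash\bG)$. The action $\iota_r$ is integrable \cite{kks}. The unitary antipode $R_\bG$ exchanges the two fixed-point algebras and the two operator-valued weights \cite[Lemma 2.5]{chi}, so $\iota_l$ is integrable too.

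\begin{definition}[\cite{bcv}]
  $\bH\le\bG$ has {\it finite covolume} if $L^\infty(\bG/\bH)$ has a normal state invariant under the left action $\Delta_\bG$. A {\it lattice} is a discrete closed quantum subgroup of finite covolume.
\end{definition}

\begin{lemma}\label{le:faith}
  An invariant normal state $\theta$ on $L^\infty(\bG/\bH)$ is faithful, and $\theta\circ R_\bG$ is an invariant normal state on $L^\infty(\bH\backslash\bG)$.
\end{lemma}
\begin{proof}
  Let $1-q$ be the support of $\theta$. We have $(\id\otimes\theta)\Delta(q)=\theta(q)=0$, so $\Delta(q)\le1\otimes q$. By Lemma \ref{le:proj} equality holds. Thus $q$ is a scalar, necessarily $0$. The second claim follows from the last identity in \eqref{eq:j}.
\end{proof}

\section{Finite covolume and couplings}\label{se:main}

The goal of this section is

\begin{theorem}\label{th:main}
  Let $\bH\le\bG$ be a closed quantum subgroup of finite covolume in an LCQG.
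  \begin{enumerate}[(1)]
  \item $\bG$ has property (T) if and only if $\bH$ does.
  \item $\bG$ has the AP if and only if $\bH$ does.
  \item $\Lcb(\bG)=\Lcb(\bH)$.
  \end{enumerate}
\end{theorem}

Discrete quantum groups with property (T) are finitely generated \cite{fim}, so Kazhdan's original application carries over.

\begin{corollary}
  Every lattice in an LCQG with property (T) is finitely generated. \qed
\end{corollary}

The following framework handles both directions of Theorem \ref{th:main} at once.

\begin{definition}
  A {\it $(\bG,\bH)$-coupling} is a von Neumann algebra $N$ equipped with
  \begin{itemize}
  \item a left action $\beta$ of $\bG$;
  \item an integrable right action $\alpha$ of $\bH$ that commutes with $\beta$;
  \item and a faithful normal $\beta$-invariant state $\theta$ on $N^\alpha$.
  \end{itemize}
\end{definition}

\begin{theorem}\label{th:transfer}
  Let $(N,\beta,\alpha,\theta)$ be a $(\bG,\bH)$-coupling.
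  \begin{enumerate}[(1)]
  \item If $N^\beta$ has an $\alpha$-invariant normal state and $\bG$ has property (T), then $\bH$ has property (T).
  \item If $\beta$ is integrable, then $\Lcb(\bG)\le\Lcb(\bH)$, and $\bG$ has the AP whenever $\bH$ does.
  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Theorem \ref{th:transfer}]
  Take $N=L^\infty(\bG)$. By Lemma \ref{le:faith},
  \begin{itemize}
  \item $(\beta,\alpha)=(\Delta_\bG,\iota_r)$ is a $(\bG,\bH)$-coupling, with $N^\alpha=L^\infty(\bG/\bH)$ and $N^\beta=\bC$;
  \item $(\beta,\alpha)=(\iota_l,\Delta_\bG)$ is an $(\bH,\bG)$-coupling, with $N^\alpha=\bC$ and $N^\beta=L^\infty(\bH\backslash\bG)$.
  \end{itemize}
  In both cases $\beta$ is integrable and $N^\beta$ has an $\alpha$-invariant normal state. Apply Theorem \ref{th:transfer} to each.
\end{proof}

For the rest of the section we fix a coupling and put $N\subseteq B(\cK)$ in standard form. The state $\theta$ extends to a normal state on $N$, so there is a unit vector $\Omega\in\cK$ with $\theta=\omega_{\Omega,\Omega}|_{N^\alpha}$.

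For a representation $U$ of $\bH$ on $\cE$, consider the space of equivariant columns
\[
  \cP_U:=\{v\in N\otimes\cE\mid\alpha(v)=U_{23}^*v_{13}\}.
\]
It is $\sigma$-weakly closed, and $v^*w\in N^\alpha$ for $v,w\in\cP_U$. Since the actions commute, $\cP_U$ is stable under the maps
\[
  v\mapsto\omega\triangleright v:=(\omega\otimes\id)\beta(v),\qquad\omega\in L^1(\bG).
\]

The first lemma extracts a ``fundamental domain'' from $\cT$. Operators on $L^2(\bH)$ or $L^2(\bG)$ will act on multiples of those spaces in the obvious way.

\begin{lemma}\label{le:cutoff}
  \begin{enumerate}[(1)]
  \item There is a family $a_j\in N$, $j\in I$, with $\sum_j\cT(a_j^*a_j)=1$.
  \item For $\cL:=\ell^2(I)\otimes L^2(\bH)$ there is an isometry $A\in N\otimes\cL$ with $\alpha(A)=(W_\bH^*)_{23}A_{13}$.
  \item If $\beta$ is integrable, there are a multiple $\cL'$ of $L^2(\bG)$ and an isometry $B\in\cL'\otimes N$ with $(\id\otimes\beta)B=(V_\bG)_{12}B_{13}$.
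  \end{enumerate}
\end{lemma}
\begin{proof}
  {\bf (1)} Let $e\in N^\alpha$ be a non-zero projection. Since $\cT$ is semifinite and faithful, there is an $a\in Ne$ for which $t:=\cT(a^*a)$ is bounded and non-zero; note that $t=ete$. For small $\varepsilon>0$ put $b:=a\,t^{-1/2}1_{[\varepsilon,\infty)}(t)$. Then $\cT(b^*b)=1_{[\varepsilon,\infty)}(t)$ is a non-zero projection under $e$. A maximal family of mutually orthogonal projections of the form $\cT(b^*b)$ must therefore sum to $1$.

  {\bf (2)} When $\cT(a^*a)$ is bounded we have the column $A_a:=(\id\otimes\Lambda_\bH)\alpha(a)\in N\otimes L^2(\bH)$, characterized by
  \[
    (\mu\otimes\id)A_a=\Lambda_\bH((\mu\otimes\id)\alpha(a)),\qquad\mu\in N_*,
  \]
  and satisfying $A_a^*A_a=\cT(a^*a)$. For $\omega\in L^1(\bH)$ and $y:=(\mu\otimes\id)\alpha(a)$, the action identity and \eqref{eq:wlambda} give
  \[
    (\mu\otimes\omega\otimes\id)\alpha(A_a)=\Lambda_\bH((\omega\otimes\id)\Delta_\bH(y))=(\omega\otimes\id)(W_\bH^*)\Lambda_\bH(y).
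  \]
  Hence $\alpha(A_a)=(W_\bH^*)_{23}(A_a)_{13}$. Stack the columns $A_{a_j}$ to obtain $A$.

  {\bf (3)} Repeat the argument with the columns $(\Lambda_\psi\otimes\id)\beta(a)$, using the defining property of $V_\bG$ instead of \eqref{eq:wlambda}.
\end{proof}

With $A$ fixed, every vector of $\cE$ can be made into an equivariant column. The column is nearly constant if the vector is nearly invariant.

\begin{lemma}\label{le:approx}
  Let $U$ be a representation of $\bH$ on $\cE$. For $\xi\in\cE$ set
  \begin{equation}\label{eq:vxi}
    v_\xi:=(A^*\otimes1_\cE)(1_\cK\otimes\check U)(A\otimes\xi)\in N\otimes\cE.
  \end{equation}
  Then $v_\xi\in\cP_U$ and $\|v_\xi\|\le\|\xi\|$. If $(\xi_i)$ is almost invariant, the net $v_{\xi_i}-1\otimes\xi_i$ is null.
\end{lemma}
\begin{proof}
  The norm estimate is clear. Number the legs $N$, $L^\infty(\bH)$, $\cL$, $\cE$ in that order, and write $W=W_\bH$. Lemma \ref{le:fell} gives $W_{23}\check U_{34}W_{23}^*=U_{24}^*\check U_{34}$, so that
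  \[
    \alpha(v_\xi)=A_{13}^*W_{23}\check U_{34}W_{23}^*(A_{13}\otimes\xi)=U_{24}^*A_{13}^*\check U_{34}(A_{13}\otimes\xi).
  \]
  This says that $v_\xi\in\cP_U$.

  Next, $A^*A=1$ implies that for $\zeta\in\cK$,
  \[
    \|v_{\xi_i}\zeta-\zeta\otimes\xi_i\|\le\|(1\otimes\check U-1)(A\zeta\otimes\xi_i)\|.
  \]
  Almost invariance is unaffected by passing from $U$ to $U^*$ or by conjugating the first leg. Thus $(\check U-1)(\eta\otimes\xi_i)\to0$ for every $\eta\in L^2(\bH)$. The right-hand side above tends to $0$ because $A\zeta$ is a norm limit of sums of elementary tensors.
\end{proof}

We now induce $U$ to $\bG$. Let $\cH_U$ be the closure of $\cP_U\Omega$ in $\cK\otimes\cE$.

\begin{lemma}\label{le:ind}
  \begin{enumerate}[(1)]
  \item There is a representation $Z$ of $\bG$ on $\cH_U$ such that
    \begin{equation}\label{eq:z}
      Z^*(\eta\otimes v\Omega)=\beta(v)(\eta\otimes\Omega),\qquad\eta\in L^2(\bG),\ v\in\cP_U.
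    \end{equation}
  \item Let $p$ be the projection onto the $Z$-invariant vectors. For each $v\in\cP_U$ there is a $w\in\cP_U\cap(N^\beta\otimes\cE)$ with $\|w\|\le\|v\|$ and $w\Omega=pv\Omega$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  {\bf (1)} For $v,v'\in\cP_U$ we have $v^*v'\in N^\alpha$, so the invariance of $\theta$ gives
  \[
    \langle\beta(v)(\eta\otimes\Omega)\mid\beta(v')(\eta'\otimes\Omega)\rangle=(\omega_{\eta,\eta'}\otimes\theta)\beta(v^*v')=\langle\eta\mid\eta'\rangle\langle v\Omega\mid v'\Omega\rangle.
  \]
  The right-hand side of \eqref{eq:z} therefore defines an isometry $Y$. Its range lies in $L^2(\bG)\otimes\cH_U$ because $\cP_U$ is stable under $\triangleright$. It commutes with $L^\infty(\bG)'\otimes1$, so it belongs to $L^\infty(\bG)\otimes B(\cH_U)$, and
  \begin{equation}\label{eq:slice}
    (\omega\otimes\id)(Y)\,v\Omega=(\omega\triangleright v)\Omega.
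  \end{equation}
  The action identity for $\beta$ now translates to $(\Delta\otimes\id)Y=Y_{23}Y_{13}$.

  For $q:=YY^*$ this gives $(\Delta\otimes\id)q=Y_{23}q_{13}Y_{23}^*\le q_{23}$. By Lemma \ref{le:proj} equality holds, and compressing by $Y_{23}$ shows that $q=1$. So $Z:=Y^*$ is a representation.

  {\bf (2)} Let $C$ be the closure of the convex set of vectors $(\omega\triangleright v)\Omega$, with $\omega$ ranging over the normal states of $L^\infty(\bG)$. It is stable under the contractions \eqref{eq:slice} attached to normal states. Its unique element $\zeta$ of least norm is thus fixed by all of them, which makes $\zeta$ invariant. Since $(1\otimes p)Y=1\otimes p$, the projection $p$ is constant on $C$, and so $\zeta=pv\Omega$.

  Choose normal states $\omega_n$ with $(\omega_n\triangleright v)\Omega\to\zeta$, and let $w$ be a $\sigma$-weak cluster point of $(\omega_n\triangleright v)_n$. Then $w\in\cP_U$, $\|w\|\le\|v\|$ and $w\Omega=\zeta$. For every normal state $\omega$, the column $u:=\omega\triangleright w-w\in\cP_U$ satisfies $\theta(u^*u)=\|u\Omega\|^2=0$. As $\theta$ is faithful, $u=0$. Hence $\beta(w)=1\otimes w$.
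\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer} (1)]
  Let $U$ be a representation of $\bH$ with an almost invariant net $(\xi_i)$, and put $v_i:=v_{\xi_i}$. By Lemma \ref{le:approx} the net $v_i-1\otimes\xi_i$ is null. So is its image under $\beta$, and therefore so is $\beta(v_i)-1\otimes v_i$. By \eqref{eq:z},
  \[
    \|Z^*(\eta\otimes v_i\Omega)-\eta\otimes v_i\Omega\|\to0\quad\text{for all }\eta\in L^2(\bG).
  \]
  The same then holds with $(1-p)v_i\Omega$ in place of $v_i\Omega$. The subrepresentation on $(1-p)\cH_U$ has no non-zero invariant vectors, so by property (T) for $\bG$ it has no almost invariant net. It follows that
  \[
    \|(1-p)v_i\Omega\|\to0.
  \]

  Lemma \ref{le:ind} (2) provides contractions $w_i\in\cP_U\cap(N^\beta\otimes\cE)$ with $w_i\Omega=pv_i\Omega$. The elements $x_i:=(w_i-v_i)^*(w_i-v_i)$ form a bounded net in $N^\alpha_+$, and $\theta(x_i)\to0$. Because $\theta$ is normal and faithful, $0$ is the only $\sigma$-weak cluster point of $(x_i)$. Thus $w_i-v_i$ is null, and hence so is $w_i-1\otimes\xi_i$.

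  Finally, let $\theta'$ be an $\alpha$-invariant normal state on $N^\beta$, and set $\xi_i':=(\theta'\otimes\id)w_i\in\cE$. Then
  \[
    \|\xi_i'-\xi_i\|^2\le\theta'\big((w_i-1\otimes\xi_i)^*(w_i-1\otimes\xi_i)\big)\to0,
  \]
  so $\xi_i'\ne0$ for large $i$. Applying $\theta'$ to the first leg of $\alpha(w_i)=U_{23}^*(w_i)_{13}$ gives $1\otimes\xi_i'=U^*(1\otimes\xi_i')$. So $\xi_i'$ is invariant.
\end{proof}

For the second part of the theorem we induce the regular representation.

\begin{lemma}\label{le:reg}
  If $\beta$ is integrable and $U=W_\bH$, then the representation $Z$ of Lemma \ref{le:ind} is contained in a multiple of $W_\bG$.
\end{lemma}
\begin{proof}
  For $x\in N$ and $v\in\cP_U\subseteq N\otimes L^2(\bH)$, equation \eqref{eq:w} gives
  \[
    \alpha(\alpha(x)v)=(\id\otimes\Delta_\bH)(\alpha(x))\,U_{23}^*v_{13}=U_{23}^*\,\alpha(x)_{13}v_{13}.
  \]
  So $\alpha(x)v\in\cP_U$, and $\pi(x):=\alpha(x)|_{\cH_U}$ is a normal unital representation of $N$. Since the two actions commute, \eqref{eq:z} implies
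  \[
    Z^*(1\otimes\pi(x))Z=(\id\otimes\pi)\beta(x).
  \]
  Take $B$ as in Lemma \ref{le:cutoff} (3), and consider the isometry $B^\pi:=(\id\otimes\pi)B:\cH_U\to\cL'\otimes\cH_U$. With legs $\cL'$, $L^2(\bG)$, $\cH_U$ we obtain $Z_{23}^*B^\pi_{13}Z_{23}=(V_\bG)_{12}B^\pi_{13}$, that is,
  \[
    B^\pi_{13}Z_{23}=Z_{23}(V_\bG)_{12}B^\pi_{13}.
  \]
  Swap the first two legs and recall that $(V_\bG)_{21}$ is equivalent to $W_\bG$. This exhibits $Z$ as a subrepresentation of a multiple of $Z_{13}(W_\bG)_{12}$, which by Lemma \ref{le:fell} is a multiple of $W_\bG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer} (2)]
  Throughout, $U=W_\bH$. We attach to each $\omega\in L^1(\widehat\bH)$ an element $\widetilde\omega\in L^1(\widehat\bG)$ such that $\Theta_{\widetilde\omega}$ factors through an amplification of $\Theta_\omega$.

  {\bf Extending $\Theta_\omega$.} Define a normal embedding and a family of normal maps by
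  \[
    \gamma:B(\cL)\to B(\cL)\otimes L^\infty(\widehat\bH),\quad\gamma(x):=\check U^*(x\otimes1)\check U,\qquad\gamma_\omega:=(\id\otimes\omega)\gamma.
  \]
  By \eqref{eq:w} we have $(\id\otimes\widehat\Delta)\check U=\check U_{12}\check U_{13}$, whence $(\gamma\otimes\id)\gamma=(\id\otimes\mathrm{flip}\circ\widehat\Delta)\gamma$. Slicing the last leg by $\omega$ gives
  \begin{equation}\label{eq:gamma}
    \gamma\circ\gamma_\omega=(\id\otimes\Theta_\omega)\circ\gamma.
  \end{equation}
  In particular $\|\gamma_\omega\|_{\mathrm{cb}}\le\|\Theta_\omega\|_{\mathrm{cb}}$.

  {\bf Transferring it to $\bG$.} The isometry $\beta(A):L^2(\bG)\otimes\cK\to L^2(\bG)\otimes\cK\otimes\cL$ gives rise to normal complete contractions
  \begin{align*}
    \Psi&:B(L^2(\bG))\to B(L^2(\bG)\otimes\cK\otimes\cL),&\Psi(y)&:=\beta(A)(y\otimes1)\beta(A)^*,\\
    \Phi&:B(L^2(\bG)\otimes\cK\otimes\cL)\to B(L^2(\bG)),&\Phi(x)&:=(\id\otimes\omega_{\Omega,\Omega})(\beta(A)^*x\beta(A)),
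  \end{align*}
  with $\Phi\Psi=\id$. Put $\Theta:=\Phi\circ(\id\otimes\gamma_\omega)\circ\Psi$. We claim that
  \begin{equation}\label{eq:factor}
    \Theta|_{L^\infty(\widehat\bG)}=\Theta_{\widetilde\omega}\quad\text{for some }\widetilde\omega\in L^1(\widehat\bG).
  \end{equation}

  Write $\omega=\omega_{\xi,\eta}$ with $\xi,\eta\in L^2(\bH)$. By \eqref{eq:vxi},
  \[
    \Theta(y)=(\id\otimes\omega_{\Omega,\Omega})\big(\beta(v_\xi)^*(y\otimes1\otimes1)\beta(v_\eta)\big).
  \]
  The element $X:=(1\otimes v_\xi)^*\beta(v_\eta)$ lies in $L^\infty(\bG)\otimes N^\alpha$, because its slices are the elements $v_\xi^*(\mu\triangleright v_\eta)\in N^\alpha$. Let $f:=(\id\otimes\theta)X$ and $W:=W_\bG$. Then
  \begin{align*}
    (\id\otimes\Theta)(W^*)&=(\id\otimes\id\otimes\omega_{\Omega,\Omega})\big(\beta(v_\xi)^*_{234}\,W_{12}^*\,\beta(v_\eta)_{234}\big)\\
    &=(\id\otimes\id\otimes\omega_{\Omega,\Omega})\big(\beta(v_\xi)^*_{234}\,(\Delta\otimes\id)\beta(v_\eta)\big)\,W^*&&\text{by \eqref{eq:w}}\\
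    &=(\id\otimes\id\otimes\theta)\big((\id\otimes\beta)X\big)\,W^*&&\text{as $\beta$ is an action}\\
    &=(f\otimes1)W^*&&\text{as $\theta$ is invariant}.
  \end{align*}
  By \eqref{eq:z}, $f=(\id\otimes\omega_{v_\xi\Omega,v_\eta\Omega})(Z^*)$. Lemma \ref{le:reg} therefore shows that $f=(\id\otimes\widetilde\omega)(W^*)$ for some $\widetilde\omega\in L^1(\widehat\bG)$. On the other hand $(\id\otimes\widehat\Delta)(W^*)=W_{12}^*W_{13}^*$, so
  \[
    (\id\otimes\Theta_{\widetilde\omega})(W^*)=(f\otimes1)W^*
  \]
  as well. The normal maps $\Theta$ and $\Theta_{\widetilde\omega}$ thus agree on the slices of $W^*$, and \eqref{eq:factor} follows.

  {\bf Conclusion.} From \eqref{eq:factor} we get $\|\Theta_{\widetilde\omega}\|_{\mathrm{cb}}\le\|\Theta_\omega\|_{\mathrm{cb}}$. Given $\mu\in L^1(\widehat\bG)$, extend it to a normal functional on $B(L^2(\bG))$. Since $\id\otimes\gamma$ is a normal embedding, there is a normal functional $\nu$, independent of $\omega$, with $\mu\circ\Phi=\nu\circ(\id\otimes\gamma)$. By \eqref{eq:gamma}, on $L^\infty(\widehat\bG)$ we have
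  \begin{equation}\label{eq:nu}
    \mu\circ\Theta_{\widetilde\omega}=\nu\circ(\id\otimes\Theta_\omega)\circ(\id\otimes\gamma)\Psi,\qquad\mu=\nu\circ(\id\otimes\gamma)\Psi.
  \end{equation}

  Suppose $(\omega_i)$ witnesses weak amenability of $\bH$ with bound $C$. Then $\nu\circ(\id\otimes\Theta_{\omega_i})\to\nu$ in norm: this is clear for elementary tensors $\nu$, and extends to all $\nu$ by the uniform bound. By \eqref{eq:nu}, $(\widetilde\omega_i)$ witnesses weak amenability of $\bG$ with the same bound.

  Now suppose $(\omega_i)$ witnesses the AP. The derivation of \eqref{eq:nu} goes through unchanged after tensoring all maps with the identity of some $B(\cK')$, for $\mu$ a normal functional on $B(\cK')\otimes L^\infty(\widehat\bG)$. It shows that $\id\otimes\Theta_{\widetilde\omega_i}\to\id$ pointwise $\sigma$-weakly.
\end{proof}

\section{Modular elements as obstructions}\label{se:mod}

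Cocompactness alone does not give Theorem \ref{th:main}. The upper triangular subgroup of $SL(3,\bR)$ is cocompact and solvable, and its modular function is a non-trivial morphism to $\bR_{>0}$. We show that, for property (T), this is the only thing that can go wrong.

In this section $\iota:\bH\le\bG$ is a closed quantum subgroup and $\cT=(\id\otimes\varphi_\bH)\iota_r$. Weights and operator-valued weights are extended to extended positive parts as in \cite{haag1}.

\begin{definition}\label{def:cobdd}
  $\bH\le\bG$ is {\it cobounded} if there is an $a\in\widehat{L^\infty(\bG)}_+$ with $\varphi_\bG(a)<\infty$ and $\cT(a)\ge1$.
\end{definition}

A cocompact closed subgroup of an ordinary locally compact group is cobounded: one can take $a$ continuous and compactly supported. Quantum examples appear in Remark \ref{re:double}.

A strictly positive element $\chi$ affiliated with $L^\infty(\bG)$ is {\it group-like} if $\Delta(\chi^{it})=\chi^{it}\otimes\chi^{it}$ for all $t\in\bR$; the modular element $\delta_\bG$ is an example. We use three results from \cite[Proposition 3.2, Theorems 3.7 and 3.9]{chi}:
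\begin{itemize}
\item strictly positive group-likes correspond bijectively to morphisms $\bG\to(\bR,+)$;
\item the closed image of the morphism attached to $\chi$ is $\log(\mathrm{Sp}(\chi)\setminus\{0\})$;
\item if $\bG$ has property (T), its only strictly positive group-like is $1$.
\end{itemize}
The last of these generalizes the unimodularity of property-(T) LCQGs \cite[Theorem 6.1]{dds}, and we will need the greater generality.

Group-likes can be restricted to subgroups. Indeed, $u_t:=(\chi^{-it}\otimes1)\iota_r(\chi^{it})$ satisfies $(\Delta_\bG\otimes\id)u_t=1\otimes u_t$, so it lies in $1\otimes L^\infty(\bH)$. Hence
\[
  \iota_r(\chi^{it})=\chi^{it}\otimes(\chi|_\bH)^{it}
\]
for a strictly positive $\chi|_\bH$ affiliated with $L^\infty(\bH)$, which is group-like because $\iota_r$ is an action.

We also use the following criterion from \cite{bcv}. The algebra $L^\infty(\bG/\bH)$ has an invariant n.s.f.\ weight $\theta$ if and only if $\delta_\bG|_\bH=\delta_\bH$. Invariance here means that $\theta((\omega\otimes\id)\Delta(x))=\theta(x)$ for all normal states $\omega$ and all $x\ge0$ of finite weight.

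\begin{proposition}\label{pr:covol}
  $\bH\le\bG$ has finite covolume if and only if it is cobounded and $\delta_\bG|_\bH=\delta_\bH$.
\end{proposition}
\begin{proof}
  By the criterion just recalled and Lemma \ref{le:faith}, each of the two conditions provides an invariant n.s.f.\ weight $\theta$ on $L^\infty(\bG/\bH)$, and finite covolume implies $\delta_\bG|_\bH=\delta_\bH$. It remains to show that such a $\theta$ is finite exactly when $\bH$ is cobounded.

  Since $\iota_r$ commutes with $\Delta_\bG$, we have
  \[
    \cT((\omega\otimes\id)\Delta_\bG(x))=(\omega\otimes\id)\Delta_\bG(\cT(x))
  \]
  for $x\ge0$ and normal states $\omega$. Writing $\cT(x)$ as an increasing limit of bounded elements shows that the n.s.f.\ weight $\theta\circ\cT$ is left-invariant. After rescaling we thus have the disintegration formula $\varphi_\bG=\theta\circ\cT$.

  If $a$ is as in Definition \ref{def:cobdd}, then $\theta(1)\le\theta(\cT(a))=\varphi_\bG(a)<\infty$. Conversely, the element $a:=\sum_ja_j^*a_j$ from Lemma \ref{le:cutoff} (1), whose proof uses only integrability, has $\cT(a)=1$ and $\varphi_\bG(a)=\theta(1)$.
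\end{proof}

\begin{theorem}\label{th:cobdd}
  For a cobounded closed quantum subgroup $\bH\le\bG$, the following are equivalent.
  \begin{enumerate}[(a)]
  \item $\bH$ has property (T).
  \item $\bG$ has property (T) and $\bH$ has finite covolume.
  \item $\bG$ has property (T) and every morphism $\bH\to(\bR,+)$ is trivial.
  \item $\bG$ has property (T) and $\bH$ is unimodular.
  \end{enumerate}
\end{theorem}
\begin{proof}
  {\bf (a) $\Rightarrow$ (b).} Both $\delta_\bG|_\bH$ and $\delta_\bH$ are strictly positive group-likes for $\bH$, so both equal $1$. Proposition \ref{pr:covol} gives finite covolume, and then Theorem \ref{th:main} gives property (T) for $\bG$.

  {\bf (b) $\Rightarrow$ (a).} This is Theorem \ref{th:main}.

  {\bf (a) and (b) $\Rightarrow$ (c).} Morphisms $\bH\to\bR$ correspond to strictly positive group-likes, and by (a) there are none other than $1$.

  {\bf (c) $\Rightarrow$ (d).} The morphism attached to $\delta_\bH$ is trivial, so $\delta_\bH=1$.

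  {\bf (d) $\Rightarrow$ (b).} Property (T) forces $\delta_\bG=1$, so $\delta_\bG|_\bH=1=\delta_\bH$. Apply Proposition \ref{pr:covol}.
\end{proof}

The non-trivial closed subgroups of $\bR$ are $\bR$ itself and copies of $\bZ$, so we obtain a dichotomy.

\begin{corollary}\label{cor:dich}
  A cobounded closed quantum subgroup of a property-(T) LCQG either has property (T), or maps with dense image to $\bZ$ or $\bR$ through its modular element. \qed
\end{corollary}

\begin{remark}\label{re:double}
  In the quantum setting, the second alternative can occur for {\it discrete} subgroups. Let $\bK$ be a compact quantum group and $\bG$ its Drinfeld double \cite{pw}. Then
  \begin{itemize}
  \item $L^\infty(\bG)=L^\infty(\bK)\otimes L^\infty(\widehat\bK)$;
  \item $\varphi_\bG$ is the tensor product of the Haar state of $\bK$ with a Haar weight of $\widehat\bK$;
  \item and $\widehat\bK\le\bG$, with $\iota_r=\id\otimes\Delta_{\widehat\bK}$.
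  \end{itemize}
  If $e$ is the support of the counit of $\widehat\bK$, then $1\otimes e$ is integrable and $\cT(1\otimes e)$ is a positive scalar. So $\widehat\bK$ is always cobounded in $\bG$.

  For $\bK=SU_q(3)$ with $0<q<1$, the double has property (T) by \cite{ar}, while $\widehat\bK$ is not unimodular and so does not. Thus the unimodularity condition in Theorem \ref{th:cobdd} (d), automatic for ordinary discrete groups, cannot be dropped for discrete quantum ones.
\end{remark}

\end{document}
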